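\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}
\newcommand\MM{\mathfrak M}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\all{\mathrm{all}}
\newcommand\nil{\mathrm{nil}}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}
\newenvironment{exa}{\medskip\noindent\textbf{Example}.}{\medskip}

\title{Spectrum generators and CoHA characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gaiotto has conjectured that the spectrum generator of a BPS quiver is the character of the cohomological Hall algebra (CoHA) for a suitable choice of potential. We show that this is false. For an infinite family of triangles, starting with the Markov quiver, no potential gives the nilpotent CoHA the required character. For a quiver with eight vertices, no infinitely mutable potential does so for either the nilpotent or the full CoHA. The proofs compare ordered product factorisations in the quantum torus with Lefschetz numbers of monodromy, using the work of Davison-Meinhardt and A'Campo.
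\end{abstract}
\maketitle

\section{Introduction}
\subsection{Spectrum generators which come from no potential}
Let $Q$ be a quiver without loops or $2$-cycles. We write $\delta_i$ for the unit dimension vectors and set
\[\langle e,f\rangle=\sum_{i\to j}(e_jf_i-e_if_j),\]
summing over the arrows. We work with formal series $S=\sum_{e\in\N^{Q_0}}S_eX_e$, where $S_e\in\Q(q)$ and $X_eX_f=q^{\langle e,f\rangle}X_{e+f}$. A bar denotes the anti-involution which inverts $q$ and fixes each $X_e$. For a Laurent polynomial $\Omega=\sum_j\Omega_jq^j$ the quantum dilogarithm with exponent $\Omega$ is
\[E^{\Omega}(X)=\exp\Big(\sum_{n\geq1}\sum_j(-1)^{(j+1)(n-1)}\frac{\Omega_j\,q^{jn}X^n}{n(q^n-q^{-n})}\Big).\]
By a \emph{spectrum generator} for $Q$ we mean an ordered product $S$ of factors $E^{\Omega}(X_e)$, with $\Omega(q)=\Omega(q^{-1})$, whose expansion at $q=0$ is
\begin{equation}\tag{N}
S=1-q\sum_{i\in Q_0}X_{\delta_i}+O(q^2).
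\end{equation}
The bar inverts each factor, so
\begin{equation}\tag{P}
\bar S=S^{-1}.
\end{equation}
This is the form in which we take the series $S$ of Gaiotto \cite{gai}. Only (N) and (P) will be used. In particular we need neither existence nor uniqueness of $S$.

Now let $W$ be a potential, that is a finite linear combination of cycles. Let $\MM^{\all}_e$ be the stack of $e$-dimensional complex representations of $Q$, and $\MM^{\nil}_e$ the substack of nilpotent ones. Write $\phi$ for the perverse sheaf of vanishing cycles of $\Tr W$ on $\MM^{\all}_e$. For $\bullet=\all,\nil$ the character of the full, respectively nilpotent, CoHA is
\begin{equation}\label{char}
S^{\bullet}_{Q,W}=\sum_e\sum_j\dim H^j_c(\MM^{\bullet}_e,\phi)\,q^jX_e.
\end{equation}
When $\bullet=\all$ we make the usual assumption that $0$ is the only critical value of $\Tr W$. The coefficients in \eqref{char} are expansions at $q=\infty$ of rational functions \cite{dm}, with which we identify them.

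For acyclic $Q$ the series \eqref{char} is the product of the $E^1(X_{\delta_i})$, ordered from sinks to sources. Its coefficients are
\begin{equation}\label{acyclic}
S_e=q^{\sum_{i\to j}e_ie_j}\prod_i\frac{(-q)^{e_i}}{(1-q^2)\cdots(1-q^{2e_i})},
\end{equation}
so it is a spectrum generator. Gaiotto conjectures (\cite{gai} Conjecture 6) that every BPS quiver has an (infinitely mutable) potential for which the CoHA character is the spectrum generator. Here infinitely mutable means nondegenerate in the sense of \cite{dwz}.

For $2\leq a\leq b$ let $T_{a,b}$ be the triangle with $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c=a+b-2$ arrows $3\to1$. Thus $T_{2,2}$ is the Markov quiver, the BPS quiver of the $SU(2)$ $\mathcal N=2^*$ theory.

\begin{thmA}
Let $W$ be any potential on $Q=T_{2,b}$, $b\geq2$. Then $S^{\nil}_{Q,W}$ does not satisfy both \textup{(N)} and \textup{(P)}. The same holds for $S^{\all}_{Q,W}$ if $W$ is homogeneous for some positive integer weights on the arrows.
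\end{thmA}

\begin{thmB}
Let $W$ be any cubic potential on $Q=T_{a,b}$, $2\leq a\leq b$. Then $S^{\all}_{Q,W}$ does not satisfy both \textup{(N)} and \textup{(P)}.
\end{thmB}

These statements leave open the full CoHA of an inhomogeneous potential on a triangle, and non-cubic potentials when $a\geq3$. The next one shows that inhomogeneous potentials cannot rescue the conjecture. Let $D$ be the quiver with vertices $1,2,3,k_1,\dots,k_5$, double arrows $1\rightrightarrows2\rightrightarrows3$, and single arrows $3\to k_i\to1$ for each $i$.

\begin{thmC}
For every infinitely mutable potential $W$ on $D$, neither $S^{\all}_{D,W}$ nor $S^{\nil}_{D,W}$ satisfies \textup{(N)}.
\end{thmC}

It follows that the conjecture fails for almost all large quivers, in the sense of section \ref{most}.

\subsection{Comparison with earlier results}
Gaiotto-Grygoryev-Li \cite{ggl} conjectured that the CoHA of \emph{every} infinitely mutable potential is spherically generated. Davison \cite{markov} disproved this for the generic cubic potential on the Markov quiver. He also showed that the CoHA depends on the infinitely mutable potential, so a special choice might still have worked. The extra classes are of the kind known as pure-Higgs or single-centred states \cite{bena}, \cite{mps}.

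The mechanism in \cite{markov} is also the first step here. In dimension $d=(1,1,1)$ a generic potential has two stable modules, while (N) and (P) allow only one. A special potential makes the two modules collide, and this does repair the count in dimension $d$. Our point is that the collision creates a self-extension, which is detected in dimension $2d$ whatever the higher order terms of $W$ are. On $D$ ten such collisions would be needed at once, and they are incompatible.

\subsection{Factorisations in the quantum torus}
Let $\theta$ be a real linear form on dimension vectors. A series with constant term $1$ factors uniquely as $S=S_+S_0S_-$, where the factors have constant term $1$ and their other terms lie in $\theta>0$, $\theta=0$ and $\theta<0$ respectively. For $e\neq0$ with $\theta(e)=0$ we have Reineke's formula \cite{rein}
\begin{equation}\label{reineke}
(S_0)_e=\sum(-1)^{k-1}q^{\sum_{l<m}\langle e^l,e^m\rangle}S_{e^1}\cdots S_{e^k}.
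\end{equation}
The sum is over the \emph{admissible} decompositions $e=e^1+\dots+e^k$, those with nonzero parts and $\theta(e^1+\dots+e^l)>0$ for $0<l<k$. Indeed $S_+^{-1}S$ has no terms in $\theta>0$, which determines $S_+^{-1}$ recursively, and its part in $\theta=0$ is $S_0$.

A representation $V$ with $\theta(V)=0$ is semistable if $\theta\leq0$ on all its subrepresentations. We use the following two results of Davison-Meinhardt for $S=S^\bullet_{Q,W}$ (\cite{dm} Theorems B and A).
\begin{itemize}
\item \emph{Wall-crossing.} The factor $S_0$ is given by \eqref{char} with $\MM^\bullet_e$ replaced by its semistable part.
\item \emph{Integrality.} If the dimension vectors with $\theta=0$ are the multiples of a vector $d$, then $S_0=\prod_{n\geq1}E^{\Omega(nd)}(X_{nd})$ with $\Omega(nd)\in\N[q^{\pm1}]$.
\end{itemize}
The $\Omega(nd)$ are the refined BPS invariants. In any bounded range of dimension vectors $\theta$ may be replaced by a rational form with the same signs. Throughout we write
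\[\tau=\frac1{q-q^{-1}}=-q+O(q^3).\]

\subsection{Plan of the paper}
In section \ref{Sside} we compute the first two BPS invariants of $T_{a,b}$ from (N) and (P). In section \ref{Wside} we show that the potentials in Theorems A and B never give these values. That part is independent of any definition of the spectrum generator. Section \ref{Dsect} proves Theorem C.

\section{Spectrum generator side}\label{Sside}
\subsection{The stability condition}
Let $Q=T_{a,b}$ and $d=(1,1,1)$. Fix an irrational $0<\varepsilon<\frac12$ and set
\[\theta(e)=(e_1-e_2)+\varepsilon(e_2-e_3).\]
Only the multiples of $d$ have $\theta=0$, and for $0\leq e\leq2d$
\begin{equation}\label{sign}
\theta(e)>0\iff e_1>e_2\ \text{ or }\ e_1=e_2>e_3.
\end{equation}
The pairings are $\langle\delta_1,\delta_2\rangle=-a$, $\langle\delta_2,\delta_3\rangle=-b$ and $\langle\delta_1,\delta_3\rangle=c$. In the next two subsections we assume that $S=S^\bullet_{Q,W}$ satisfies (N) and (P), and prove
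\begin{equation}\label{values}
\Omega(d)=1,\qquad\Omega(2d)=0.
\end{equation}

By (P) and uniqueness of factorisations we have $\bar S_0=S_0^{-1}$. So the Laurent polynomials $\Omega(nd)$ are invariant under $q\mapsto q^{-1}$, and it is enough to prove \eqref{values} up to $O(q)$. Note also that $S_e$ is given by \eqref{acyclic} whenever some entry of $e$ vanishes.

\subsection{Dimension $d$}
With the obvious notation, the admissible decompositions of $d$ are
\[(123),\quad(1|23),\quad(12|3),\quad(13|2),\quad(1|3|2),\quad(1|2|3).\]
The fourth and fifth cancel in \eqref{reineke}, leaving
\[\tau\,\Omega(d)=S_d+\tau^3\big(q^{-2}-q^{2a-2}-q^{2b-2}\big).\]
By (N) the right hand side is $-q+O(q^2)$, so $\Omega(d)=1$. The same identity then shows that $S_d$ is odd in $q$. Hence $S_d=O(q^3)$.

\subsection{Dimension $2d$}
Since $\Omega(d)=1$ we have
\[(S_0)_{2d}=\frac{q^2}{(1-q^2)(1-q^4)}+\tau\,\Omega(2d).\]
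So we must show $(S_0)_{2d}=O(q^2)$.

\subsubsection{Grouping terms}
Replacing a part $2\delta_i$ by two consecutive parts $\delta_i,\delta_i$ changes neither admissibility nor the explicit power of $q$ in \eqref{reineke}. We may therefore sum only over decompositions without two consecutive equal unit vectors, provided we replace $S_{2\delta_i}$ by
\[S_{2\delta_i}-S_{\delta_i}^2=-\frac{q^4}{(1-q^2)(1-q^4)}.\]

Think of a decomposition as placing six particles, two of each type $1,2,3$, in ordered boxes. Among the four pairs formed by a particle of type $i$ and one of type $j$, let $s_{ij}$ be the number in which the former lies in an earlier box, minus the number in which it lies in a later box. Let $t_{ij}$ be the number which share a box containing no particle of the third type.

Give weight $4$ to a box $2\delta_i$, and weight $2$ to a box $e\geq d$ with $e\neq d$. The weight of any other box is its number of particles. Let $w$ be the total weight. By \eqref{acyclic}, (N) and $S_d=O(q^3)$, the corresponding term of \eqref{reineke} vanishes at $q=0$ to order at least
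\[\nu=w+a(t_{12}-s_{12})+b(t_{23}-s_{23})+c(t_{13}+s_{13}).\]
Using $c=a+b-2$ we find
\[\nu\geq\nu_0+(a-2)J+(b-a)(s_{13}-s_{23}),\]
where
\begin{align*}
\nu_0&=w+2(t_{12}+t_{23}+t_{13})-2(s_{12}+s_{23}-s_{13}),\\
J&=2(s_{13}+t_{13})-s_{12}-s_{23}.
\end{align*}
Thus \eqref{values} follows from the next two lemmas.

\subsubsection{The estimates}
\begin{lem}
We have $\nu_0\geq2$.
\end{lem}
\begin{proof}
The number $R=2(s_{12}+s_{23}-s_{13})$ is a sum over the eight triples with one particle of each type. A triple contributes $0$ if two of its members share a box, and otherwise $\pm1$ according to its cyclic order.

If some box is $d$, then $w=6$ and at most four triples contribute.

If some box is strictly larger than $d$, it contains both particles of one type, so at most two triples contribute. If any does, there are two particles outside this box and $w\geq4$. If none does, we use $w\geq2$.

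Suppose no box contains all three types, but some box contains two. Then $w\geq6$, some $t_{ij}$ is positive, and $R\leq6$.

Finally suppose each box contains a single type. Then $w\geq6$ and the $s_{ij}$ are even, so either $R\leq4$ or $R=8$. If $R=8$ all triples have the same cyclic order, and the word of types is a rotation of $112233$. At least two pairs of equal type are then adjacent. By our grouping they form boxes $2\delta_i$, so $w\geq10$.
\end{proof}

\begin{lem}
We have $s_{13}\geq s_{23}$ and $J\geq0$.
\end{lem}
\begin{proof}
By \eqref{sign} the first particle of type $1$ comes no later than the first of type $2$, and likewise for the second ones. This gives $s_{13}\geq s_{23}$.

Let $B$ be the last box containing a particle of type $1$. Let $p$ be the sum of the boxes before $B$, and $r$ the number of particles of type $3$ after $B$. By \eqref{sign} there are three cases.

If $p=0$, write $B=(2,y,2-r)$. Then $s_{13}=2r$, $s_{12}=2(2-y)$ and $s_{23}\leq2r-(2-y)(2-r)$. So $J\geq ry$.

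If $p=(1,1,0)$, then $s_{13}=2+r$, $s_{12}\leq2$ and $s_{23}\leq2+r$. So $J\geq r$.

If $p=(1,0,z)$, the first box contains a particle of type $1$ and none of type $2$. This particle contributes $2$ to $s_{13}+t_{13}$, so $s_{13}+t_{13}\geq2-z+r$. Also $s_{12}\leq4$ and $s_{23}\leq2r-2z$. So $J\geq0$.
\end{proof}

\subsection{Pairs}\label{pairs}
We now restate \eqref{values} in terms of smooth varieties. Let $Y_1$ be the moduli space of stable representations of dimension $d$. Let $Y_2$ be the moduli space of pairs $(V,v)$, where $V$ is semistable of dimension $2d$ and $0\neq v\in V_1$ lies in no subrepresentation of dimension $d$. Both are smooth and carry the function $\Tr W$. Write $Y_n^{\all}=Y_n$, let $Y_n^{\nil}$ be the nilpotent locus, and set
\[P_n(q)=\sum_j\dim H^j_c\big(Y^\bullet_n,\phi_{\Tr W}\Q[\dim Y_n]\big)q^j.\]

\begin{lem}\label{pairlem}
If \eqref{values} holds then $P_1=1$ and $P_2=0$.
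\end{lem}
\begin{proof}
The semistable stack in dimension $d$ is $Y_1\times B\C^*$, so $P_1=\Omega(d)$.

Add a vertex $\infty$ with one arrow to $1$, and extend $\theta$ by zero. The semistable representations of dimension $nd+\delta_\infty$ are the semistable $V$ with an arbitrary vector in $V_1$. They form a vector bundle of rank $n$ over the product of the semistable stack with $B\C^*$. So the part of the new middle factor of degree one at $\infty$ is $\tau S_0X_{\delta_\infty}$.

Now perturb $\theta$ to $\theta(e)+\eta(2e_\infty-e_1)$ with $\eta>0$ small. The semistable stack in dimension $2d+\delta_\infty$ becomes $Y_2\times B\C^*$. Its series $\tau P_2$ is obtained by applying \eqref{reineke} to the unperturbed middle factor. A decomposition is now admissible exactly when its first part contains $\delta_\infty$. Hence $P_2$ is the coefficient of $X_{2d+\delta_\infty}$ in $S_0X_{\delta_\infty}S_0^{-1}$. By \eqref{values} we may replace $S_0$ with $E^1(X_d)$, and
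\[E^1(X_d)\,X_{\delta_\infty}\,E^1(X_d)^{-1}=X_{\delta_\infty}+X_{d+\delta_\infty}.\qedhere\]
\end{proof}

\section{Vanishing cycles side}\label{Wside}
\subsection{Lefschetz numbers}
Let $C_n\subset Y_n$ be the set of nilpotent critical points of $\Tr W$. These are the points whose underlying representation is a nilpotent module over the Jacobi algebra of $W$.

\begin{lem}\label{lefschetz}
Suppose $\bullet=\nil$, or $\bullet=\all$ and $W$ is homogeneous for positive weights. Then $P_n(1)\geq|\chi(C_n)|$.
\end{lem}
\begin{proof}
A'Campo's theorem \cite{acampo} says that at a critical point of a holomorphic function on a manifold, isolated or not, the monodromy of the Milnor fibre has Lefschetz number $0$. The stalk of the vanishing cycles is the reduced cohomology of this fibre, up to a fixed shift. So its Lefschetz number is $\pm1$ at each critical point of the zero fibre, always with the same sign, and $0$ elsewhere. This also holds trivially if the function is identically zero.

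Extend scalars to $\C$, split the vanishing cycles into generalised eigensheaves of the monodromy, and integrate their stalkwise Euler characteristics. We find that the Lefschetz number on $H^*_c(Y_n^\bullet,\phi_{\Tr W}\Q)$ is, up to sign, the Euler characteristic of the set of critical points in $Y^\bullet_n$. In the homogeneous case $\C^*$ acts without fixed points on the non-nilpotent critical points. So in both cases this Euler characteristic is $\chi(C_n)$. The eigenvalues of the monodromy are roots of unity, and the inequality follows.
\end{proof}

We prove Theorem A in the next two subsections. So let $a=2$ and $c=b$, let $W$ be as in Lemma \ref{lefschetz}, and suppose \eqref{values} holds. By Lemmas \ref{pairlem} and \ref{lefschetz},
\begin{equation}\label{chis}
|\chi(C_1)|\leq1,\qquad\chi(C_2)=0.
\end{equation}

\subsection{Dimension $d$}
Call the arrows $\alpha_0,\alpha_1\colon1\to2$, $\beta_1,\dots,\beta_b\colon2\to3$ and $\gamma_1,\dots,\gamma_b\colon3\to1$. The terms of $W$ which are linear in $\gamma$ form its cubic part, and all other terms are at least quadratic in $\gamma$. So a representation with $\gamma=0$ is a module over the Jacobi algebra exactly when it satisfies the $\gamma$-derivatives of the cubic part.

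A representation of dimension $d$ is stable when $\alpha\neq0$ and $\beta\neq0$, and is then nilpotent exactly when $\gamma=0$. Therefore
\[C_1=\{(\alpha,\beta)\in\PP^1\times\PP^{b-1}:A(\alpha)\beta=0\},\]
where $A$ is the pencil of $b\times b$ matrices given by the cubic part. Projecting to $\PP^1$ gives
\[\chi(C_1)=\int_{\PP^1}\dim\ker A(\alpha)\,d\chi.\]
If $\det A$ vanishes identically, this is at least $2$ by semicontinuity. So by \eqref{chis} the pencil is regular and has a single singular member, with one-dimensional kernel. It is then a single Jordan block. After a linear change of the arrows the relations at $\gamma=0$ are
\begin{equation}\label{jordan}
\beta_i\alpha_1=\beta_{i+1}\alpha_0\quad(1\leq i\leq b),\qquad\text{where }\beta_{b+1}=0.
\end{equation}
In particular $C_1$ consists of one module $M$.

Since $b\geq2$, putting $\C[x]/(x^2)$ at each vertex with $\alpha_0=1$, $\alpha_1=x$, $\beta_i=x^{i-1}$ and $\gamma=0$ defines a nonsplit extension of $M$ by itself. So over the Jacobi algebra
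\begin{equation}\label{ext}
\Ext^1(M,M)\neq0.
\end{equation}

\subsection{Dimension $2d$}
\begin{lem}\label{nostable}
No nilpotent module of dimension $2d$ is stable.
\end{lem}
\begin{proof}
Let $V$ be such a module and assume it is semistable. By \eqref{sign} it is enough to find a submodule $U$ with $U_1\neq0$, $\dim U_2\leq1$ and $\dim U_3\leq1$.

If $\gamma\neq0$, let $U$ be generated by the images of the $\gamma_i$. Then $U_3\neq V_3$, since otherwise $U$ would be spanned by the images of its own arrows, contradicting nilpotency. Semistability gives $V_3=\sum_i\beta_iV_2$, so also $U_2\neq V_2$.

If $\gamma=0$, the relations \eqref{jordan} hold. Take the largest $i$ with $\beta_i\neq0$. Then $\beta_i\alpha_1=0$, so $\alpha_1$ is not invertible and kills some $u\neq0$. By \eqref{jordan} we have $\beta_j\alpha_0u=0$ for $j\geq2$. So $u$, $\alpha_0u$ and $\beta_1\alpha_0u$ span the required $U$.
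\end{proof}

Thus for each point $(V,v)$ of $C_2$ the module $V$ is an extension of $M$ by $M$. We count pairs according to the extension class, as is done for a doubled class in the appendix of \cite{stoppa}.

If $V=M\oplus M$, every $v\in V_1$ lies in a copy of $M$, so there are no pairs. If the extension is nonsplit, $M$ is the only submodule of dimension $d$, and $\Aut(V)\cong\C^*\times\C$ acts simply transitively on $V_1\setminus M_1$. So there is exactly one pair. Two nonsplit extensions are isomorphic as modules exactly when their classes are proportional. Hence
\[\chi(C_2)=\chi\big(\PP\Ext^1(M,M)\big)=\dim\Ext^1(M,M).\]
By \eqref{ext} this contradicts \eqref{chis}. So \eqref{values} cannot hold, and Theorem A is proved.

\subsection{Cubic potentials}
Now let $2\leq a\leq b$ be arbitrary, let $W$ be cubic, and take $\bullet=\all$. We keep the letters $\alpha,\beta,\gamma$ for the three sets of arrows.

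In dimensions $d$ and $2d$ semistability does not depend on $\gamma$. To see this, let $U\subset V$ be a graded subspace preserved by $\alpha$ and $\beta$, with $\theta(U)>0$. If $U_1=V_1$, it is also preserved by $\gamma$. Otherwise \eqref{sign} shows that it has dimension $(1,0,z)$ or $(1,1,0)$, and then $U_1\oplus U_2$ is a destabilising subrepresentation.

For $n=1,2$ let $\mathfrak Z_n$ be the stack of semistable $(\alpha,\beta)$ of dimension $nd$ satisfying $\partial_\gamma W=0$. We apply dimensional reduction (\cite{dimred} Theorem A.1). It says that for a fibrewise linear function on a vector bundle, the compactly supported vanishing cohomology is the compactly supported cohomology of the union of the fibres on which the function vanishes. Here the bundle has rank $cn^2$ and its total stack has dimension $(2c-1)n^2$. So
\begin{equation}\label{reduction}
(S_0)_{nd}=q^{n^2}\sum_j\dim H^j_c(\mathfrak Z_n,\Q)\,q^j.
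\end{equation}
The right hand side has degree $n^2+2\dim\mathfrak Z_n$ in $q$, and its leading coefficient is the number of components of top dimension.

Suppose \eqref{values} holds. Then the left hand side of \eqref{reduction} has leading term $q^{-1}$ for $n=1$, and $q^{-4}$ for $n=2$. The first fact says that the $c$ bilinear equations $\partial_\gamma W=0$ have a single solution $M$ in $\PP^{a-1}\times\PP^{b-1}$. The second says that $\dim\mathfrak Z_2=-4$.

By B\'ezout's theorem the solution $M$ has multiplicity $\binom{a+b-2}{a-1}\geq2$. So it has a nonzero tangent vector, which gives a nonsplit extension of $M$ by itself. This is a point of $\mathfrak Z_2$ with a two-dimensional automorphism group, whence $\dim\mathfrak Z_2\geq-2$. This contradiction proves Theorem B.

\begin{exa}
On $T_{2,b}$ take $W=\sum_i\gamma_i(\beta_i\alpha_1-\beta_{i+1}\alpha_0)$. By Lemma \ref{nostable} the stack $\mathfrak Z_2$ has two points, with automorphism groups $GL_2$ and $\C^*\times\C$. So \eqref{reduction} gives $\Omega(d)=1$ and $\Omega(2d)=q$. A generic cubic potential has instead $\Omega(d)=b$.
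\end{exa}

\section{From triangles to tangent conics}\label{Dsect}
In this section we prove Theorem C. Write $\sigma_i\colon3\to k_i$ and $\rho_i\colon k_i\to1$ for the single arrows of $D$. Every potential has the form
\[W=\sum_{i=1}^5\rho_i\sigma_iF_i+(\text{terms at least quadratic in }\rho),\]
where the $F_i$ lie in the span $L\cong\C^2\otimes\C^2$ of the paths $1\to2\to3$. The determinant is a nondegenerate quadratic form on $L$. It identifies $L$ with its dual, preserving the rank of tensors. A nonzero $F_i$ cuts a conic on the quadric $\PP^1\times\PP^1$. We will see that (N) would force the five conics to be pairwise tangent.

\subsection{Infinitely mutable potentials}
Let $(g_{ij})$ be the Gram matrix of $F_1,\dots,F_5$.

\begin{lem}\label{three}
If $W$ is infinitely mutable, all principal $3\times3$ minors of $(g_{ij})$ are nonzero.
\end{lem}
\begin{proof}
We use the mutation rule of \cite{dwz}. It removes all $2$-cycles between two vertices exactly when the quadratic part of the premutated potential pairs the opposite arrows with maximal rank. We also use that infinite mutability passes to full subquivers \cite{lab}.

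Mutate at $k_1,k_2,k_3$ and restrict to the vertices $1,2,3$. This gives a triangle with three arrows $\gamma_i=[\rho_i\sigma_i]$ and cubic part $\sum_{i\leq3}\gamma_iF_i$.

Next mutate at $2$. The quadratic part is $\sum_{i\leq3}\gamma_i[F_i]$, so $F_1,F_2,F_3$ are linearly independent. After reduction one arrow $\xi\colon1\to3$ remains. The cubic part is $\xi G$, where $G\in L^*$ spans the annihilator of $F_1,F_2,F_3$ and is read as a combination of the paths $3\to2\to1$.

Finally mutate at $3$. The two new arrows $1\to2$ are paired with the two arrows $2\to1$ by the matrix $G$, so $\det G\neq0$. Thus the orthogonal complement of the span of $F_1,F_2,F_3$ is a non-isotropic line, and the form is nondegenerate on this span. The same argument applies to any three indices.
\end{proof}

\begin{lem}\label{two}
If $W$ is infinitely mutable, then for some $i\neq j$ the equations $F_i=F_j=0$ cut out two reduced points of $\PP^1\times\PP^1$.
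\end{lem}
\begin{proof}
If $g_{ii}g_{jj}\neq g_{ij}^2$, the annihilator of $F_i,F_j$ is a nondegenerate plane. It defines a line transverse to the quadric, as required. So suppose $g_{ii}g_{jj}=g_{ij}^2$ for all $i,j$.

If some $g_{ii}=0$, the whole $i$th row vanishes, contradicting Lemma \ref{three}. We may therefore rescale so that $g_{ii}=1$ and $g_{ij}=\pm1$. The principal $3\times3$ minors are then $2(g_{ij}g_{jl}g_{il}-1)$, so $g_{ij}g_{jl}g_{il}=-1$ for distinct $i,j,l$.

Change the signs of the $F_j$ so that $g_{1j}=-1$ for $j>1$. Then all off-diagonal entries are $-1$, and $(g_{ij})$ has eigenvalues $2,2,2,2,-3$. But five vectors in the four-dimensional space $L$ have a singular Gram matrix.
\end{proof}

This is the classical reason why Descartes' configuration of four mutually tangent circles does not extend to five.

\subsection{The two counts}
Choose $i,j$ as in Lemma \ref{two} and restrict to the full subquiver on $1,2,3,k_i,k_j$. We identify sets of vertices with their indicator vectors, and let $d$ be the full set. Take $\theta$ positive on $\delta_1$, negative on the other unit vectors, and zero on $d$. Let $S=S^\bullet_{D,W}$.

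The semistable representations of dimension $d$ are those generated at the vertex $1$. Their moduli space $Y$ is the total space of $\mathcal O(-1,-1)^{\oplus2}$ over $\PP^1\times\PP^1$. Normalising $\sigma_i=\sigma_j=1$, we have
\[\Tr W=\rho_iF_i+\rho_jF_j+O(\rho^2).\]
The two points of Lemma \ref{two}, placed on the zero section, are nilpotent and are nondegenerate critical points. Each gives a direct summand $\Q$ of the vanishing cohomology in degree $0$. So by wall-crossing
\begin{equation}\label{geom}
(S_0)_d=\tau P,\quad\text{where }P\in\N[q^{\pm1}]\text{ has constant term at least }2.
\end{equation}

Now assume (N). A decomposition of $d$ is admissible exactly when its first part $I$ contains $1$. Writing $K$ for the complement of $I$, formula \eqref{reineke} becomes
\[(S_0)_d=\sum_{I\ni1}q^{\langle I,K\rangle}S_I\,(S^{-1})_K.\]
The subquiver on $K$ is acyclic, so $(S^{-1})_K=\overline{S_K}$.

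If $I$ is also acyclic, \eqref{acyclic} shows that its term is $(-1)^{|K|}\tau^5q^{h(I)-h(K)}$, where $h$ counts the arrows with head in the given set. For $I=\{1\}$ this is $\tau^5q^{-4}=-q+O(q^3)$. For any larger acyclic $I$ it is $O(q^3)$.

If $I$ contains a cycle, then $K$ is empty, $\{k_i\}$ or $\{k_j\}$. In each case $\langle I,K\rangle=0$, and the term is $O(q^2)$ by (N).

Therefore $(S_0)_d=-q+O(q^2)$, that is $P=1+O(q)$. This contradicts \eqref{geom} and proves Theorem C.

\begin{rmk}
For $\bullet=\nil$ the two points are the only nilpotent critical points of $Y$, so $P=2$. The discrepancy is then already visible in the numerical Donaldson-Thomas invariant.
\end{rmk}

\subsection{Application to large quivers}\label{most}
The coefficients of $S^\bullet_{Q,W}$ supported on a full subquiver are those of the restricted potential, and infinite mutability is preserved by restriction. So Theorem C holds for every quiver containing $D$ as a full subquiver.

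Fix $m\geq2$ and consider the quivers on $n$ labelled vertices, without loops or $2$-cycles, with at most $m$ arrows between any two vertices. A given ordered set of eight vertices spans $D$ for a proportion $(2m+1)^{-28}$ of them, and these events are independent for disjoint sets. Hence the proportion which admit an infinitely mutable potential satisfying (N) is at most
\[\big(1-(2m+1)^{-28}\big)^{\lfloor n/8\rfloor},\]
which tends to $0$ as $n\to\infty$.

\end{document}
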